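\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mode}{\mathrm{mode}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Remarks}{\noindent\textbf{Remarks.}}

\begin{document}

\title{Inapproximability of Maximum Likelihood for Hidden Markov Models over a Binary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complexity of fitting a hidden Markov model to a binary string by maximum likelihood, when the number $s$ of states is part of the input. Abe and Warmuth showed in 1992 that the problem is hard for two states and a growing alphabet, which left the case of a fixed alphabet open. We prove that, on binary strings of length $N$, it is NP-hard to approximate the maximum likelihood within a factor $2^{\delta N}$, for a constant $\delta>0$. The exponent has the largest possible order, since a fair coin achieves the factor $2^N$. The result persists, with a smaller $\delta$, if the algorithm may use any constant multiple of $s$ states. We also show that, unless $\mathrm{NP}=\mathrm{RP}$, no efficient algorithm achieves a factor $2^{N^{1-\alpha}}$, or even a noticeable fraction of the optimal compression, with any fixed power of $s$ states. It follows that binary hidden Markov models and probabilistic automata are not trainable in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
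\end{abstract}

\section{Introduction}

Hidden Markov models are fitted to data in speech recognition, biological sequence analysis and data compression, usually by maximum likelihood (ML). The standard method, the Baum--Welch iteration~\cite{Baum,Rabiner}, increases the likelihood at each step but gives no guarantee relative to the global maximum. In many applications the alphabet is small and fixed, while the number of states is chosen by the user. We ask how close an efficient algorithm can come to the maximum in this regime.

Specifically, the input is a string $w\in\{0,1\}^N$ and an integer $s\le N$. A model $Q$ assigns to $w$ a probability $Q(w)$, and we call
\[
G_Q(w)=N+\log Q(w)
\]
its \emph{gain}. This is the number of bits that $Q$ saves, as a code for $w$, over a fair coin. Let $G^*_s(w)$ be the largest gain of a model with at most $s$ states. No constraint is placed on the transition graph. Approximating the likelihood within a factor $2^{x}$ amounts to approximating $G^*_s(w)$ within $x$ bits, and $0\le G^*_s(w)\le N$. We also allow the algorithm more states than the model with which it competes, as is common in practice.

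The complexity of this problem was studied by Abe and Warmuth~\cite{AW}. They proved that a moderate number of samples suffices for training, and that training takes polynomial time when the number of states and the alphabet are both fixed. They also proved that, for two states and an alphabet that is part of the input, the maximum likelihood of a string is NP-hard to approximate within $2^{N^{1-\alpha}}$, for every $\alpha>0$. Their reduction encodes the instance in the alphabet. It leaves open whether unconstrained $s$-state models over a fixed alphabet can be trained in time polynomial in $s$. To our knowledge, this case has not since been settled under a worst-case complexity assumption.

In this paper we settle it, with two reductions. The first shows that, for every constant $K$, it is NP-hard to come within $\delta N$ bits of $G^*_s(w)$ using $Ks$ states, where $\delta>0$ depends only on $K$. Thus the per-symbol logarithmic loss has no polynomial-time approximation scheme. The second is randomized. It produces strings on which either some $s$-state model gains $N^{1-\alpha}$ bits, or no model with $s^C$ states gains a noticeable fraction of that amount. Here $C$ and $\alpha$ are arbitrary positive constants.

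For a fixed alphabet, hardness of learning was previously derived from average-case assumptions: the hardness of noisy parity~\cite{Kearns,MosselRoch}, and cryptographic assumptions~\cite{Terwijn}. Those results apply to more general hypotheses than ours, but they do not give NP-hardness. Efficient algorithms are known when the data come from a model satisfying rank conditions~\cite{HKZ}. The worst-case results closest to ours concern exact requirements. These include finding a small automaton consistent with labeled examples~\cite{PW,CLN}, minimizing a given probabilistic automaton~\cite{KW}, and a minimum-state reconstruction problem~\cite{PG}. The complexity of identifiability is studied in~\cite{ZJ}. A likelihood bound must, in addition, exclude models that are only approximately right and that use their hidden transitions to guess.

Our reductions use several earlier ideas. The first starts from the set cover gadget of Lund and Yannakakis~\cite{LY}. Like Hirahara's reduction for learning programs~\cite{Hirahara}, it attaches an expensive resource to each element of a covering instance. Here the resource is a set of states that simulates a group action, and we use the expansion of such actions that follows from property~(T), as first observed by Margulis~\cite{Margulis}. The main new step shows that a hidden Markov model cannot profitably share states among different actions. The second reduction follows Pitt and Warmuth~\cite{PW} in letting a small automaton evaluate a linear form determined by a witness. It combines the rank gap of Guruswami, Ren and Tang~\cite{GRT} with the discrepancy bound for inner products~\cite{CG}.

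Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:linear} presents the reduction for $Ks$ states, and Section~\ref{sec:poly} the one for $s^C$ states. Section~\ref{sec:training} draws the consequences for estimation and training. The proofs for the two reductions are in Appendices~\ref{app:linear} and~\ref{app:poly}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Logarithms and information quantities are in base two, and $[n]=\{1,\ldots,n\}$. A \emph{model} $Q$ with $S$ states consists of an initial distribution on $[S]$ and, for each state $z$, a distribution $Q(x,z'|z)$ on pairs of an emitted bit $x$ and a next state $z'$. For a string $x$, we also write $Q(x,z'|z)$ for the probability of emitting $x$ and reaching $z'$ from $z$. Summing over $z'$ gives $Q(x|z)$. Averaging over the initial state gives $Q(x,z')$ and $Q(x)$.

These are the probabilistic automata of~\cite{AW}. A hidden Markov model in which the states emit the symbols is a special case. Conversely, a model with $S$ states can be put in that form with $2S$ states, by recording the emitted bit in the state. Since our results tolerate a constant factor in the number of states, they hold for both conventions.

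\subsection{Two elementary bounds}

Let $\bar Q$ be obtained from an $S$-state model $Q$ by making the initial distribution uniform. Then $Q(x|z)\le S\bar Q(x)$ for all $z$, and hence, for any strings $w_1,\ldots,w_j$,
\begin{equation}\label{eq:restart}
Q(w_1\cdots w_j)\le\prod_{i=1}^j S\,\bar Q(w_i).
\end{equation}
If distributions $P,P'$ have Kullback--Leibler divergence $D(P\|P')=\Delta$, then
\begin{equation}\label{eq:pinsker}
\|P-P'\|_1\le2\sqrt\Delta,\qquad \E_P\bigl|\log(P/P')\bigr|\le\Delta+2\sqrt\Delta .
\end{equation}
Both bounds follow from Pinsker's inequality $\|P-P'\|_1^2\le(2\ln2)\Delta$. For the second, note that the negative part of $\log(P/P')$ has mean at most $\frac12(\log e)\|P-P'\|_1$.

\section{Models with proportionally many states}\label{sec:linear}

\subsection{A covering problem}

By a \emph{hypergraph} we mean a list $\cH$ of ordered $k$-tuples of distinct vertices from $[n]$, called edges. Repeated edges are counted separately. We start from the following form of the hardness of covering.

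\begin{lemma}\label{lem:cover}
For every $r\ge1$ there are $k$ and $0<\gamma<1$ such that the following problem is NP-hard. The input is an integer $\tau$ and a hypergraph with $n,|\cH|\le\tau^2$, in which each vertex lies in at most a fraction $2/\tau$ of the edges. One must distinguish between two cases:
\begin{itemize}
\item (Yes) some set of at most $\tau$ vertices meets every edge;
\item (No) every set of at most $r\tau$ vertices misses at least a fraction $\gamma$ of the edges.
\end{itemize}
Moreover, $\tau$ may be assumed larger than any given constant.
\end{lemma}

\subsection{Construction of the string}\label{sec:string}

Let $d=120001$ and $\Gamma=\SL_d(\mathbb Z)$. We call the elements of $\cX=\{0,1\}^b$ \emph{letters}, and let each letter stand for an element of $\Gamma$. Each elementary matrix $I\pm e_{ij}$, $i\ne j$, is named by exactly one letter. All other letters name the identity, and $b$ is large enough for these to form at least half of $\cX$.

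The group $\Gamma$ has Kazhdan's property~(T)~\cite{BHV}. We use only the following standard consequence. There is $\theta<1$ such that, for every transitive action of $\Gamma$ on a finite set, the transition operator $\mathsf M$ of the walk driven by uniform letters is self-adjoint and satisfies
\begin{equation}\label{eq:gap}
\|\mathsf Mf\|_2\le\theta\|f\|_2\quad\text{whenever $f$ has mean zero.}
\end{equation}
The numbers $d$, $b$ and $\theta$ are absolute constants.

Given an integer $K\ge1$, put $K_1=(2^b+2)K$ and take an instance of Lemma~\ref{lem:cover} with $r=8K_1$. Let $P=\tau^{\lceil3/\gamma\rceil}$. Assign to the vertices $v$ distinct primes $p_v\in[P,(1+\frac1{2kd})P]$. For large $\tau$ these exist, by the prime number theorem. Let $\Omega_v$ be the projective space of $\F_{p_v}^d$, on which $\Gamma$ acts by reduction modulo $p_v$. For an edge $e=(v_1,\ldots,v_k)$, let $\Omega_e=\prod_j\Omega_{v_j}$. Put
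\[
\ell=\lceil\log\max\nolimits_v|\Omega_v|\rceil,\qquad s=(2^b+2)\tau2^\ell,\qquad S=Ks=K_1\tau2^\ell .
\]
We have $|\Omega_v|/|\Omega_{v'}|\le e^{1/(2k)}$ and $p_v^{d-1}\le2^\ell$. Hence, for large $\tau$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
2^{\ell-2}\le|\Omega_v|\le2^\ell,\qquad |\Omega_e|\le2|\Omega_{e'}|,\qquad p_v^{300}\le2^{\ell/400},\\
\log\tau\le10^{-5}\gamma\ell,\qquad \ell\le\log S\le(1+\gamma/100)\ell .
\end{gathered}
\end{equation}
Encode the points of each $\Omega_v$ injectively as $\ell$-bit strings, and tuples of points by concatenation.

Let $\eps$ be the reciprocal of a large integer constant, and $L=\ell/\eps$. An edge $e$, a point $y_0\in\Omega_e$ and letters $x_1,\ldots,x_L$ determine the \emph{block}
\[
(y_0,x_1,\ldots,x_L,y_L),\qquad y_t=x_ty_{t-1}.
\]
We regard the block as a binary string of length $B=2k\ell+bL$. Let $\cW$ list the blocks, once for each choice of $(e,y_0,x_1,\ldots,x_L)$, and let $W$ be a uniformly chosen entry of $\cW$. With $h=\lceil40/\gamma\rceil$, the string $w$ is the concatenation of all $|\cW|^h$ sequences of $h$ entries of $\cW$. Since $B=O(\log\tau)$, it is computed in polynomial time. Its length is $N=hB|\cW|^h\ge s$.

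\subsection{The likelihood gap}

A model gains about $\ell$ bits on a block if it follows one coordinate of $y_0$ through the walk and then predicts that coordinate of $y_L$. It can do so for a vertex $v$ with about $|\Omega_v|$ states. The next proposition says that there is no substantially cheaper way.

\begin{proposition}\label{prop:gap}
If $\eps$ is small enough in terms of $K$, the following hold for all large $\tau$.
\begin{enumerate}
\item[(i)] In the Yes case, $G^*_s(w)\ge(1-\gamma/100)\,\ell N/B$.
\item[(ii)] In the No case, every model $Q$ with $S$ states satisfies $\E\,G_Q(W)\le(1-\gamma/10)\ell$.
\end{enumerate}
\end{proposition}

The proposition yields our main result. Both are proved in Appendix~\ref{app:linear}.

\begin{theorem}\label{th:linear}
For every integer $K\ge1$ there is $\delta>0$ such that, given $w\in\{0,1\}^N$, an integer $s\le N$ and a rational number $g$, it is NP-hard to distinguish between
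\[
G^*_s(w)\ge g+\delta N\qquad\text{and}\qquad G^*_{Ks}(w)\le g .
\]
\end{theorem}

\Remarks
\begin{itemize}
\item The gap is optimal up to the value of $\delta$, because gains lie between $0$ and $N$. Our $\delta$ is very small, and we do not determine the best constant.
\item The difficulty in part~(ii) is that a state may represent many possible positions of the walk, remember recent letters, or guess future ones. Such a model can run at no cost for many steps and then pay once to resolve its uncertainty. We show that $\lambda$ bits of uncertainty force a payment of order $\lambda$ bits within order $\lambda$ steps, at all relevant scales $\lambda$ simultaneously. A model that makes a net gain can afford only $O(\eps)$ bits per step, so it must usually know the exact position that it follows.
\end{itemize}

\section{Models with polynomially many states}\label{sec:poly}

\subsection{A rank problem}

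The second reduction starts from the rank gap of~\cite{GRT}. The results there are stated for a fixed field, whereas our field grows with the instance. Appendix~\ref{app:poly} therefore includes a short proof, using the same moment matrices.

\begin{lemma}\label{lem:rank}
Fix an integer $r\ge1$. Given a 3-CNF formula $\varphi$ and a finite field $\F_q$, one can compute, in time polynomial in $|\varphi|$ and $q$, a basis of a linear space $\cL$ of $m\times m$ matrices over $\F_q$, where $m$ does not depend on $q$. If $\varphi$ is satisfiable, then $\cL$ contains a matrix of rank one. Otherwise, every nonzero matrix in $\cL$ has rank at least $r$.
\end{lemma}

\subsection{The likelihood gap}\label{sec:polystring}

Fix an integer $C\ge1$ and $0<\alpha<1$. Apply Lemma~\ref{lem:rank} with $r=50C+12$, and with $q$ the least power of two that is at least $m^{4/\alpha}$. By adding unused variables, we may assume that $m$ is large. Let $A_1,\ldots,A_D$ be the basis, and put $k=m^2\ge D$. A random block is now
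\begin{equation}\label{eq:block2}
W=(x_1,y_1,\ldots,x_k,y_k,c),\qquad c_j=\sum_{i=1}^kx_i^{\mathsf T}A_jy_i\quad(1\le j\le D),
\end{equation}
where the $x_i$ and $y_i$ are independent and uniform in $\F_q^m$. Each field element is written with $\log q$ bits, so the block has length $B=(2km+D)\log q\le q$. Put
\[
s=q^5,\qquad S=s^C,\qquad \eta=\frac1{20SB},\qquad \nu=(S/\eta)^3,\qquad g=\nu\log q .
\]
The string $w$ is the concatenation of $\nu$ independent blocks.

\begin{theorem}\label{th:poly}
For every integer $C\ge1$ and every $0<\alpha<1$, this construction maps a 3-CNF formula $\varphi$, in randomized polynomial time, to a string $w\in\{0,1\}^N$ and numbers $s\le N$ and $g\ge Ns^{-\alpha}$ with the following properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then $G^*_s(w)\ge g$ with probability one.
\item[(ii)] If $\varphi$ is unsatisfiable, then $G^*_{s^C}(w)\le g/s^C$ with probability at least $2/3$.
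\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:poly}. In case~(ii), no model with $s^C$ states is appreciably better than a fair coin. The theorem thus rules out multiplicative approximation of the gain as well as additive approximation.

\section{Consequences for training}\label{sec:training}

We assume that algorithms output models with rational parameters, so that $Q(w)$ can be evaluated exactly in polynomial time.

\begin{corollary}\label{cor:ml}
Fix integers $K,C\ge1$ and $0<\alpha<1$, and let $\delta$ be as in Theorem~\ref{th:linear}. Consider algorithms whose input is $w\in\{0,1\}^N$ and $s\le N$.
\begin{enumerate}
\item[(i)] Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns a model with at most $Ks$ states and $G_Q(w)\ge G^*_s(w)-\delta N/2$.
\item[(ii)] Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm returns, with probability at least $2/3$, a model with at most $s^C$ states and $G_Q(w)\ge G^*_s(w)-N^{1-\alpha}$.
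\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For~(i), test whether the returned model has $G_Q(w)>g$. This decides the problem of Theorem~\ref{th:linear}. For~(ii), apply Theorem~\ref{th:poly} with $\alpha/2$, so that $g\ge N^{1-\alpha/2}>2N^{1-\alpha}$ for large $N$. Testing whether $G_Q(w)>g/2$ then decides satisfiability with error at most $1/3$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{IEEEproof}

In the training problem of~\cite{AW}, the algorithm receives independent samples from an arbitrary distribution $P$ on strings of length $N$. With high probability, it must return a model whose divergence $D(P\|Q)$ is within a given tolerance of the best divergence attained with $s$ states. If $P$ is concentrated on $w$, then $D(P\|Q)=N-G_Q(w)$. We obtain the following.

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{RP}$, binary $s$-state models are not trainable in time polynomial in $s$ and $N$, even with tolerance $N^{1-\alpha}$ and hypotheses having $s^C$ states.
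\end{corollary}

\Remarks
\begin{itemize}
\item Both corollaries hold over every larger fixed alphabet. Reassigning the probability of the extra symbols to $0$ cannot decrease the likelihood of a binary string.
\item Our strings are not samples from an $s$-state model. The results concern ML estimation and training on arbitrary data, and make no claim about learning a correctly specified model.
\end{itemize}

\appendices

\section{Proportionally many states: derivations}\label{app:linear}

\subsection{The covering problem and the Yes case}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cover}]
We use the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz}, in the regular form of~\cite{Feige}. For every $\epsilon_0>0$ there is a finite label set $\Sigma$ for which the next problem is NP-hard. One is given a biregular bipartite graph with a map $\pi_{uv}:\Sigma\to\Sigma$ on each of its edges, called a constraint. The constraint is satisfied if $\pi_{uv}$ sends the label of $u$ to the label of $v$. One must distinguish instances in which all constraints can be satisfied from those in which at most a fraction $\epsilon_0$ can. Take $\epsilon_0<1/(256r^2)$.

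Replace each node by as many copies as there are nodes on the opposite side, and repeat each constraint between all pairs of copies. This preserves biregularity and the optimal fraction of satisfied constraints. Both sides now have the same number of nodes, which we call $\tau/2$.

Let $k=2|\Sigma|$. The vertices of the hypergraph are $k$ copies of each pair (node, label). For each constraint $uv$ and each $Y\subseteq\Sigma$, form an edge from the first copies of the pairs
\[
(v,l)\ \text{ with } l\in Y,\qquad (u,l)\ \text{ with }\pi_{uv}(l)\notin Y .
\]
This set is nonempty, and we pad it to size $k$ with further copies of one of its members. By regularity, each vertex lies in at most a fraction $2/\tau$ of the edges. Starting from sufficiently many disjoint copies of the instance makes $\tau$ large and $n,|\cH|\le\tau^2$.

A labeling that satisfies all constraints gives $\tau$ vertices meeting every edge. In the other case, a set of at most $r\tau$ vertices assigns to each node $u$ a list $\Lambda_u$ of labels. At most a quarter of the nodes on each side have lists longer than $8r$. So at least half of the constraints join two lists of length at most $8r$. Fewer than a quarter of all constraints can have two such lists and also $\pi_{uv}(\Lambda_u)\cap\Lambda_v\neq\emptyset$. Otherwise, random choices from the lists would satisfy a fraction at least $1/(256r^2)$. Thus at least a quarter of the constraints have $\pi_{uv}(\Lambda_u)\cap\Lambda_v=\emptyset$. For each of them, the edge given by $Y=\pi_{uv}(\Lambda_u)$ is missed. We may take $\gamma=2^{-|\Sigma|-2}$.
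\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:gap}(i)]
Fix a set of at most $\tau$ vertices meeting every edge. The model cycles through three phases. Each random choice is made as part of the adjacent transition.
\begin{enumerate}
\item It chooses $j\in[k]$ uniformly and emits $k\ell$ fair bits, retaining the $j$th group of $\ell$ bits. It then chooses $v$ uniformly from the fixed set and reads the retained bits as a point of $\Omega_v$, arbitrarily if they encode no point. It forgets $j$.
\item It emits uniform letters and applies them to the point. After each letter it leaves this phase with probability $1/L$.
\item It chooses $j'\in[k]$ uniformly and emits $k\ell$ bits. The $j'$th group encodes the current point, and the other bits are fair.
\end{enumerate}
Phases 1 and 3 each need at most $k^2\ell2^\ell\le\tau2^\ell$ states. Phase 2 stores $v$, the point and an incomplete letter, and needs at most $2^b\tau2^\ell$ states. The total is at most $s$.

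Every block comes from an edge with some $v_j$ in the fixed set. The probability of choosing this $j$, then $v=v_j$, exactly $L$ letters, and $j'=j$, is at least $1/(3k^2\tau L)$. Given these choices, the block has probability $2^{\ell-B}$. The gain is therefore at least $\ell-\log(3k^2\tau L)$ per block. By~(\ref{eq:sizes}), this is at least $(1-\gamma/100)\ell$ for large $\tau$.
\end{IEEEproof}

\subsection{Derivation of Proposition~\ref{prop:gap}(ii) and Theorem~\ref{th:linear}}

Throughout this subsection, $Q$ is a model with $S$ states and an arbitrary initial distribution. We may assume $\E\,G_Q(W)\ge0$; in particular, every block has positive probability. All constants and $o(1)$ terms are uniform in $Q$, and limits are taken as $\tau\to\infty$.

Let $E,Y_0,X_1,\ldots,X_L$ be the random choices that define $W$, and let $Y_t=(Y_t^1,\ldots,Y_t^k)=X_tY_{t-1}$. The letters are independent and uniform, and independent of $(E,Y_0)$. Given $E$, each $Y_t$ is uniform on $\Omega_E$. By~(\ref{eq:sizes}), each edge has probability between $1/(2|\cH|)$ and $2/|\cH|$.

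Given these variables, draw a path of hidden states from the posterior distribution under $Q$, given the string $W$. Let $Z_0$ be the state reached after $Y_0$, and $Z_t$ the state reached after $X_t$. Let $J$ be uniform on $[k]$ and independent of everything else. Write $\Pr$ for the resulting joint law, and define
\begin{gather*}
\cF_t=(E,J,Y_0,Z_0,X_1,Z_1,\ldots,X_t,Z_t),\\
\kappa_t=\log\frac{\Pr(X_t,Z_t|\cF_{t-1})}{Q(X_t,Z_t|Z_{t-1})},\qquad
\iota_t=\log\frac{\Pr(Y_t|E,Z_t)}{\Pr(Y_t|E)} .
\end{gather*}
We think of $\kappa_t$ as the cost of step $t$. Its mean is an average of divergences, and
\begin{equation}\label{eq:kappa}
\E\kappa_t\ge I(\cF_{t-1};X_t,Z_t|Z_{t-1})\ge0 .
\end{equation}
The first lemma bounds the total cost, and reduces our task to finding one time at which $\iota_t$ is often small.

\begin{lemma}\label{lem:info}
We have $\sum_{t=1}^L\E\kappa_t\le2\ell$. Moreover, for every $0\le t\le L$,
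\[
\E\,G_Q(W)\le(1+\gamma/100)\ell+4k+2-\tfrac\ell2\Pr[\iota_t<\ell/2].
\]
\end{lemma}
\begin{IEEEproof}
Let $Z=(Z_0,\ldots,Z_L)$. The definition of the posterior and the chain rule give
\begin{align*}
Q(W)\Pr(Z|W)&=Q(Y_0,Z_0)\,Q(Y_L|Z_L)\prod\nolimits_tQ(X_t,Z_t|Z_{t-1}),\\
2^{-bL}\Pr(Z|W)&=\Pr(Z_0|E,Y_0)\prod\nolimits_t\Pr(X_t,Z_t|\cF_{t-1}).
\end{align*}
Dividing, we obtain
\[
G_Q(W)=2k\ell+\log\frac{Q(Y_0,Z_0)}{\Pr(Z_0|E,Y_0)}+\log Q(Y_L|Z_L)-\sum_t\kappa_t .
\]
The encoding of tuples is injective for each edge. So, by Gibbs' inequality, the two logarithms have means at most $-H(Y_0|E)$ and $-H(Y_L|E,Z_L)$, respectively. Put $I_t=\E\iota_t=I(Y_t;Z_t|E)\le\log S$. Since $H(Y_t|E)\ge k(\ell-2)$,
\begin{equation}\label{eq:gain}
0\le\E\,G_Q(W)\le4k+I_L-\sum_t\E\kappa_t .
\end{equation}
This proves the first assertion.

Given $X_t$, the variables $Y_{t-1}$ and $Y_t$ determine each other. Hence, by~(\ref{eq:kappa}),
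\[
H(Y_t|E,Z_t)\ge H(Y_{t-1}|E,Z_{t-1},X_t,Z_t)\ge H(Y_{t-1}|E,Z_{t-1})-\E\kappa_t .
\]
As $H(Y_t|E)$ does not depend on $t$, we get $I_t\le I_{t-1}+\E\kappa_t$. Thus~(\ref{eq:gain}) gives $\E\,G_Q(W)\le4k+I_t$ for every $t$.

Finally, $\iota_t\le-\log\Pr(Z_t|E)$. So $\Pr[\iota_t>\log S+x]\le2^{-x}$, and $\E(\iota_t-\log S)^+\le2$. Therefore
\[
I_t\le\log S+2-(\log S-\ell/2)\Pr[\iota_t<\ell/2],
\]
and~(\ref{eq:sizes}) completes the proof.
\end{IEEEproof}

Next we measure how well the state locates one coordinate of the walk. Let $\cA$ be the disjoint union of the spaces $\Omega_v$, and let $A_t=Y_t^J\in\cA$. Note that $A_t$ includes the name of its vertex. By the degree bound in Lemma~\ref{lem:cover} and~(\ref{eq:sizes}),
\begin{equation}\label{eq:atom}
\Pr[A_t=a]\le(4/\tau)\,2^{2-\ell}=16K_1/S\qquad(a\in\cA).
\end{equation}
For states $z$ that occur at time $t$, define
\[
\mu_t(a|z)=\Pr[A_t=a|Z_t=z],\qquad u_t(a,z)=-\log\mu_t(a|z),
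\]
and let $\mode_t(z)$ be a point that maximizes $\mu_t(\cdot|z)$. Put $U_t=u_t(A_t,Z_t)$, and
\[
\xi_t=|\kappa_t|+|U_t-U_{t-1}|+\bigl\|\mu_t(\cdot|Z_t)-X_t\mu_{t-1}(\cdot|Z_{t-1})\bigr\|_1 ,
\]
where a group element acts on a distribution by transport. Let $\zeta=\eps^{1/4}$. We say that a time $t\in\{0,\ldots,L-1\}$ is \emph{calm} if
\[
\xi_{t+1}+\cdots+\xi_{t+R}\le\zeta R\qquad\text{for all }1\le R\le L-t .
\]

\begin{lemma}\label{lem:calm}
The expected number of times that are not calm is at most $30\zeta L$.
\end{lemma}
\begin{IEEEproof}
Let $\mu'_t$ be the conditional law of $A_t$ given $(Z_{t-1},X_t,Z_t)$, and put
\[
\alpha_t=\E D\bigl(\mu'_t\,\|\,X_t\mu_{t-1}(\cdot|Z_{t-1})\bigr),\qquad
\beta_t=\E D\bigl(\mu'_t\,\|\,\mu_t(\cdot|Z_t)\bigr).
\]
Then $\alpha_t=I(A_{t-1};X_t,Z_t|Z_{t-1})\le\E\kappa_t$, and $\beta_t-\alpha_t=\E U_t-\E U_{t-1}$. By Lemma~\ref{lem:info}, $\sum_t\alpha_t\le2\ell$ and $\sum_t\beta_t\le2\ell+\log|\cA|\le4\ell$.

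The log-ratios in these two divergences, evaluated at $A_t$, differ by $U_t-U_{t-1}$. Applying~(\ref{eq:pinsker}) conditionally, with the triangle and Jensen inequalities, gives
\[
\E\xi_t\le\sum_{\Delta\in(\E\kappa_t,\,\alpha_t,\,\beta_t)}\bigl(\Delta+4\sqrt\Delta\bigr).
\]
These $3L$ values of $\Delta$ sum to at most $8\eps L$. By Cauchy--Schwarz, $\sum_t\E\xi_t\le30\sqrt\eps\,L$.

We finish with the covering argument of the Hardy--Littlewood maximal inequality. At the first time $t$ that is not calm, choose a violating $R$, mark $t,\ldots,t+R-1$, and resume at $t+R$. Every time that is not calm gets marked. The violating sums have disjoint ranges, so at most $\zeta^{-1}\sum_t\xi_t$ times are marked.
\end{IEEEproof}

Calm times allow a change of measure. For given $t$ and $R$, call $(X_i,Z_i)_{t<i\le t+R}$ the \emph{segment}, and write $\sigma=X_{t+R}\cdots X_{t+1}\in\Gamma$. Let $\Pr'$ be the law under which $\cF_t$ has its true distribution and the segment is then generated by $Q$ from $Z_t$. The likelihood ratio of $\Pr$ to $\Pr'$ is $2^{\kappa_{t+1}+\cdots+\kappa_{t+R}}$. So every event $\mathcal E$ determined by $\cF_{t+R}$ satisfies
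\begin{equation}\label{eq:change}
\Pr[\mathcal E\text{ occurs and }t\text{ is calm}]\le2^{\zeta R}\,{\Pr}'[\mathcal E].
\end{equation}
Under $\Pr'$, the segment is independent of $(E,J,Y_t)$ given $Z_t$. Functions such as $u_t$ are always those defined from the true law.

We also use that $\Gamma$ maps onto $\prod_v\SL_d(\F_{p_v})$. This holds by the Chinese remainder theorem, since elementary matrices generate each factor.

The next lemma shows that a state with much information on the tuple must have some information on a single coordinate.

\begin{lemma}\label{lem:coarse}
There is an integer $C_1$, depending only on $k$, such that the following holds for $R=C_1\ell$, $\zeta C_1\le1/400$ and $t\le L-R$:
\[
\Pr\bigl[t\text{ is calm},\ \iota_{t+R}\ge\ell/2,\ \text{and }u_t(Y_t^j,Z_t)>\ell/40\text{ for all }j\bigr]=o(1).
\]
\end{lemma}
\begin{IEEEproof}
For an edge $e$, let $\Gamma_e=\prod_j\SL_d(\F_{p_{v_j}})$, so that $|\Gamma_e|\le2^{2kd\ell}$. Choose $C_1$ with $\theta^{C_1}\le2^{-2kd}$. By~(\ref{eq:gap}), the image of $\sigma$ in $\Gamma_e$ takes each value with probability at most $2/|\Gamma_e|$.

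Fix $e$ and states $z,z'$. Define a measure $\omega=\omega_{e,z}$ on $\Omega_e$ by
\[
\omega(y)=\Pr[E=e,Y_t=y\,|\,Z_t=z]\cdot\mathbf 1\{u_t(y^j,z)>\ell/40\text{ for all }j\}.
\]
Its total mass is at most one. Each value of each coordinate has mass at most $k2^{-\ell/40}$, because $\Pr[Y_t^j=a|Z_t=z]\le k\mu_t(a|z)$. Let $V=V_{e,z'}$ be the set of $y\in\Omega_e$ with
\[
\Pr[Y_{t+R}=y\,|\,E=e,Z_{t+R}=z']\ge2^{\ell/2}/|\Omega_e| .
\]
The density of $V$ in $\Omega_e$ is at most $2^{-\ell/2}$.

For $\sigma_0$ uniform in $\Gamma_e$, expand
\[
\E\bigl[\omega(\sigma_0^{-1}V)^{300}\bigr]=\sum_{y_1,\ldots,y_{300}}\Pr[\sigma_0y_i\in V\text{ for all }i]\prod_i\omega(y_i),
\]
and add the points one at a time. Given $y_1,\ldots,y_{i-1}$, there are two cases for $y_i$.
\begin{itemize}
\item Some coordinate of $y_i$ lies in the span of the corresponding earlier coordinates. Each span has at most $2^{\ell/400}$ points, by~(\ref{eq:sizes}). So these $y_i$ have total mass at most $k^22^{\ell/400-\ell/40}$.
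\item No coordinate does. The pointwise stabilizer in $\SL_d$ of a subspace of dimension less than $d-1$ is transitive on the vectors outside it. So, given $\sigma_0y_1,\ldots,\sigma_0y_{i-1}$, the coordinates of $\sigma_0y_i$ are independent and uniform outside the images of the spans. Each of these complements contains at least half of its space. Hence $\sigma_0y_i\in V$ has conditional probability at most $2^{k-\ell/2}$.
\end{itemize}
The two bounds sum to at most $2^{-\ell/50}$ for large $\tau$, so the moment is at most $2^{-6\ell}$. By Markov's inequality, $\omega(\sigma_0^{-1}V)>2^{-\ell/100}$ with probability at most $2^{-3\ell}$.

Call $(e,\sigma)$ \emph{exceptional} if $\omega_{e,z}(\sigma^{-1}V_{e,z'})>2^{-\ell/100}$ for some $z,z'$. Under the true law, $\sigma$ is independent of $E$. So $(E,\sigma)$ is exceptional with probability at most $2S^22^{-3\ell}=o(1)$.

Let $\mathcal E$ be the event that $(E,\sigma)$ is not exceptional, $\sigma Y_t\in V_{E,Z_{t+R}}$, and $u_t(Y_t^j,Z_t)>\ell/40$ for all $j$. Conditioning on $Z_t$ and the segment, and summing over $e$, gives $\Pr'[\mathcal E]\le|\cH|2^{-\ell/100}$. Since $|\cH|\le2^{\ell/400}$ and $\zeta R\le\ell/400$, the right-hand side of~(\ref{eq:change}) is at most $2^{-\ell/200}$.
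\end{IEEEproof}

Approximate knowledge of a coordinate can be improved to exact knowledge. Fix an integer $C_2$ with $\theta^{C_2}\le1/32$.

\begin{lemma}\label{lem:exact}
Let $\eta>0$. If $\eps$ is small enough in terms of $\eta$ and $K$, then for large $\tau$ and all $t\le L-C_2\ell$,
\[
\Pr\bigl[t\text{ is calm},\ U_t\le\ell/20,\ A_t\ne\mode_t(Z_t)\bigr]\le\eta .
\]
\end{lemma}
\begin{IEEEproof}
For an integer $1\le\lambda\le\ell/20+1$, let $\cC_t(\lambda)$ be the set of ordered pairs $(a,a')$ of distinct points of $\cA$ such that $u_t(a,z)\le2\lambda$ and $u_t(a',z)\le2\lambda$ for some state $z$. Each $z$ admits at most $4^\lambda$ such points, so $|\cC_t(\lambda)|\le S16^\lambda$. Take $R=C_2\lambda$. We say that a \emph{collision at scale $\lambda$} occurs if, for some $a'$,
\[
(A_t,a')\in\cC_t(\lambda)\quad\text{and}\quad(\sigma A_t,\sigma a')\in\cC_{t+R}(\lambda).
\]
This event does not involve the hidden path.

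The orbits of $\Gamma$ on pairs of distinct points are the sets $\Omega_v\times\Omega_{v'}$ with $v\ne v'$, and the off-diagonal parts of the sets $\Omega_v^2$. Each has at least $2^{2\ell-5}$ elements. Applying~(\ref{eq:gap}) on each orbit and summing, by Cauchy--Schwarz, gives
\[
\sum_{(a,a')\in\cC_t(\lambda)}\Pr\bigl[(\sigma a,\sigma a')\in\cC_{t+R}(\lambda)\bigr]
\le\frac{(S16^\lambda)^2}{2^{2\ell-5}}+\theta^RS16^\lambda\le2S\,2^{-\lambda}.
\]
The last step uses $S2^{9\lambda}\le2^{2\ell-5}$, which holds for large $\tau$. Since $\sigma$ is independent of $A_t$, (\ref{eq:atom}) shows that a collision at scale $\lambda$ has probability at most $32K_12^{-\lambda}$.

Choose an integer $\lambda_0\ge1$ with
\begin{equation}\label{eq:lambda0}
\sum_{\lambda\ge\lambda_0}\bigl(32K_12^{-\lambda}+2^{1-\lambda/2}\bigr)\le\eta ,
\end{equation}
and take $\eps$ so small that $\zeta C_2\lambda_0\le2^{-\lambda_0-1}$. In particular, $\zeta C_2\le1/2$. Suppose that $t$ is calm, that $U_t\le\ell/20$, and that no collision occurs at any scale from $\lambda_0$ to $\ell/20+1$.

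Assume first that $U_t\le\lambda_0$, and that $a'=\mode_t(Z_t)$ differs from $A_t$. Both points have mass at least $2^{-\lambda_0}$ under $\mu_t(\cdot|Z_t)$. With $R=C_2\lambda_0$, calmness gives
\[
\|\mu_{t+R}(\cdot|Z_{t+R})-\sigma\mu_t(\cdot|Z_t)\|_1\le\zeta R\le2^{-\lambda_0-1}.
\]
So $\sigma A_t$ and $\sigma a'$ both have mass at least $2^{-\lambda_0-1}\ge2^{-2\lambda_0}$ under $\mu_{t+R}(\cdot|Z_{t+R})$. This is a collision at scale $\lambda_0$, a contradiction.

Assume now that $\lambda-1<U_t\le\lambda$ for an integer $\lambda>\lambda_0$, and let $R=C_2\lambda$. Calmness gives $U_{t+R}\le\lambda+\zeta R\le2\lambda$. As there is no collision at scale $\lambda$, the point $A_t$ is the only $a$ with
\[
u_t(a,Z_t)\le2\lambda\quad\text{and}\quad u_{t+R}(\sigma a,Z_{t+R})\le2\lambda .
\]
Thus $A_t$ equals a fixed function $\phi_\lambda$ of $Z_t$ and the segment. Under $\Pr'$, conditionally on $Z_t$ and the segment, $A_t$ has law $\mu_t(\cdot|Z_t)$. Hence
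\[
{\Pr}'[A_t=\phi_\lambda,\ U_t>\lambda-1]\le2^{1-\lambda}.
\]
By~(\ref{eq:change}), this case has probability at most $2^{\zeta R}2^{1-\lambda}\le2^{1-\lambda/2}$. Adding these probabilities and those of the collisions, and using~(\ref{eq:lambda0}), proves the lemma.
\end{IEEEproof}

At each time there are at most $S$ modes. We now use them to extract a small set of vertices.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:gap}(ii)]
Choose $m$ with $k(3/4)^m\le1/4$, and put $\eta=\gamma/(32km)$. Take $\eps$ small enough for Lemmas~\ref{lem:coarse} and~\ref{lem:exact} to apply, and such that
\[
60km\zeta\le\gamma/32,\qquad (C_1+2C_2)\ell\le L/2 .
\]
All these conditions depend only on $K$. Write $t_i=t+iC_2$ for $0\le i<m$. By Lemma~\ref{lem:calm} and averaging over $t<L/2$, we can fix $t<L/2$ such that all the $t_i$ are calm except with probability at most $60m\zeta$.

Let $\cT_i=\{\mode_{t_i}(z)\}_z$, and $\rho_i(v)=|\cT_i\cap\Omega_v|/|\Omega_v|$. Then $\sum_v\rho_i(v)\le S2^{2-\ell}=4K_1\tau$. Call $v$ \emph{heavy} if the average of $\rho_i(v)$ over $i$ exceeds $1/2$. There are at most $8K_1\tau=r\tau$ heavy vertices. In the No case, the edge $E$ therefore misses all of them with probability at least $\gamma/2$.

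Let $v$ be a vertex that is not heavy, and abbreviate $\rho_i=\rho_i(v)$. Let $\Pi_i$ be multiplication by the indicator of $\cT_i$ on $\Omega_v$. By~(\ref{eq:gap}),
\[
\|\Pi_i\mathsf M^{C_2}\Pi_{i+1}\|\le\sqrt{\rho_i\rho_{i+1}}+1/32 .
\]
So a stationary walk on $\Omega_v$ lies in $\cT_i$ at time $t_i$ for all $i$ with probability at most
\[
\sqrt{\rho_0\rho_{m-1}}\prod_{i=0}^{m-2}\Bigl(\sqrt{\rho_i\rho_{i+1}}+\frac1{32}\Bigr)\le\Bigl(\frac12+\frac1{32}\Bigr)^m\le\frac1{4k},
\]
by the inequality of arithmetic and geometric means. Let $\mathcal N$ be the event that no coordinate $j$ has $Y_{t_i}^j\in\cT_i$ for all $i$. A union bound over the coordinates, given an edge that misses the heavy vertices, yields
\begin{equation}\label{eq:N}
\Pr[\mathcal N]\ge\frac\gamma2\cdot\frac34=\frac{3\gamma}8 .
\end{equation}

Recall that $J$ is uniform and independent of the other variables. So if an event has probability $p$, the probability that it occurs for at least one of the $k$ values of $J$ is at most $kp$. Consequently, outside an event of probability
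\[
k\bigl(60m\zeta+m\eta+o(1)\bigr)\le\gamma/8,
\]
the following hold for every value of $J$: all the $t_i$ are calm, the event in Lemma~\ref{lem:coarse} fails at $t$, and the event in Lemma~\ref{lem:exact} fails at every $t_i$.

Suppose that these statements hold and that $\iota_{t+C_1\ell}\ge\ell/2$. Then some $j$ has $u_t(Y_t^j,Z_t)\le\ell/40$. Calmness at $t$, for $J=j$, gives
\[
u_{t_i}(Y_{t_i}^j,Z_{t_i})\le\ell/40+\zeta mC_2\le\ell/20\qquad(0\le i<m).
\]
Hence $Y_{t_i}^j=\mode_{t_i}(Z_{t_i})\in\cT_i$ for every $i$, and $\mathcal N$ does not occur. Together with~(\ref{eq:N}), this shows that $\Pr[\iota_{t+C_1\ell}<\ell/2]\ge\gamma/4$. Lemma~\ref{lem:info} now gives, for large $\tau$,
\[
\E\,G_Q(W)\le(1+\gamma/100-\gamma/8)\ell+4k+2\le(1-\gamma/10)\ell .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:linear}]
Consider the No case, and a model $Q$ with $S=Ks$ states and $Q(w)>0$. Let $W_1,\ldots,W_h$ be independent copies of $W$. Applying~(\ref{eq:restart}) to the $|\cW|^h$ sequences that make up $w$ gives
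\[
G_Q(w)\le|\cW|^h\bigl(\log S+\E\,G_{\bar Q}(W_1\cdots W_h)\bigr).
\]
Conditioning $\bar Q$ on the first $i-1$ blocks only changes its initial distribution, and $W_i$ is independent of those blocks. By the chain rule and Proposition~\ref{prop:gap}(ii), the expectation is at most $h(1-\gamma/10)\ell$. Also, $\log S\le2\ell\le h\gamma\ell/20$. Since $h|\cW|^h=N/B$, we conclude that
\[
G^*_{Ks}(w)\le g:=(1-\gamma/20)\,\ell N/B .
\]
In the Yes case, Proposition~\ref{prop:gap}(i) gives $G^*_s(w)\ge g+\gamma\ell N/(25B)$. The theorem follows with $\delta=\gamma/\bigl(25(2k+b/\eps)\bigr)$.
\end{IEEEproof}

\section{Polynomially many states: derivations}\label{app:poly}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rank}]
Consider polynomials over $\F_q$ in the variables $t_i$ of $\varphi$, modulo the relations $t_i^2=t_i$. The indicator of a subcube of codimension $j$ has degree $j$. For each clause, let $f$ be the indicator of the subcube that falsifies it. Consider the linear functionals $\Lambda$ on polynomials of degree at most $8r$ that satisfy $\Lambda(f\mu)=0$ for every such $f$ and every monomial $\mu$ of degree at most $8r-3$. Let $\cL$ consist of their matrices $(\Lambda(\mu\mu'))$, indexed by the monomials of degree at most $4r$. A basis is found by Gaussian elimination. Evaluation at a satisfying assignment gives a matrix of rank one.

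Now let $\varphi$ be unsatisfiable and $\Lambda\ne0$. Take a monomial $\mu$ of least degree $j$ with $\Lambda(\mu)\ne0$. Suppose first that $j\ge r$. As in~\cite{GRT}, index rows and columns by the divisors of $\mu$ of degrees $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$. The resulting submatrix is a nonzero multiple of a permutation matrix, of size $\binom j{\lfloor j/2\rfloor}\ge r$.

Suppose then that $j<r$. Call a subcube \emph{live} if $\Lambda$ is nonzero on its indicator. We claim that every live subcube of codimension $i\le4r-3$ contains two disjoint live subcubes of codimension at most $i+3$. Otherwise, for each set of at most three variables, exactly one assignment to that set leaves the subcube live. By additivity, these assignments agree on common variables, so they are restrictions of a single assignment. By the constraints on $\Lambda$, that assignment falsifies no clause, a contradiction.

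Starting from $\mu$ and splitting $r-1$ times gives $r$ disjoint live subcubes, each of codimension at most $4r$. The bilinear form $(f,f')\mapsto\Lambda(ff')$ is diagonal and nonsingular on their indicators. Its rank is therefore at least $r$.
\end{IEEEproof}

We now use the notation of Section~\ref{sec:polystring}. Fix a model $Q$ with $S$ states. For a string $x$, let $M(x)$ be the matrix with entries $Q(x,z'|z)$. Put $H=2kS/\eta$. Call $x\in\F_q^m$ \emph{light} if $Q(x|z)\le Hq^{-m}$ for all $z$. At most a fraction $S/H$ of the vectors are not light. Call a block~(\ref{eq:block2}) light if all its vectors $x_i,y_i$ are light. A random block then fails to be light with probability at most $\eta$.

\begin{lemma}\label{lem:fourier}
If $\varphi$ is unsatisfiable, then for every state $z$,
\[
\E\bigl[2^BQ(W|z)\,\mathbf 1\{W\text{ is light}\}\bigr]\le1+\eta .
\]
\end{lemma}
\begin{IEEEproof}
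Let $\chi$ be a nontrivial additive character of $\F_q$. For $\lambda\in\F_q^D$, put $A_\lambda=\sum_j\lambda_jA_j$, and define
\[
\Phi_\lambda=\sum_{x,y\text{ light}}\chi(x^{\mathsf T}A_\lambda y)\,M(x)M(y),\qquad
\psi_\lambda(z)=\sum_{c\in\F_q^D}\chi(-\lambda^{\mathsf T}c)\,Q(c|z).
\]
We have $2^B=q^{2km+D}$. Expanding in characters the indicator of the equations for $c$ in~(\ref{eq:block2}) shows that the expectation equals $\sum_\lambda(\Phi_\lambda^k\psi_\lambda)(z)$. Here $|\psi_\lambda|\le1$. The matrix $\Phi_0$ is substochastic, so the term $\lambda=0$ is at most one.

For $\lambda\ne0$, the rank of $A_\lambda$ is at least $r$. By orthogonality of characters, the matrix $(\chi(x^{\mathsf T}A_\lambda y))_{x,y}$ has operator norm at most $q^{m-r/2}$. Each function $x\mapsto Q(x,z'|z)$, restricted to light vectors, has squared Euclidean norm at most $Hq^{-m}$. Summing over the intermediate state, we see that each entry of $\Phi_\lambda$ has modulus at most $SHq^{-r/2}$.

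For large $m$ we have $S=q^{5C}$, $1/\eta\le q^{5C+2}$ and $H\le q^{10C+3}$. Since $r/2=25C+6$, the absolute row sums of $\Phi_\lambda$ are at most $S^2Hq^{-r/2}\le\eta/q$. The terms with $\lambda\ne0$ thus contribute at most $q^D(\eta/q)^k\le\eta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:poly}]
All parameters are polynomial in $|\varphi|$, and $s\le\nu\le N$. Also,
\[
g=N/(2km+D)\ge N/(3m^3)\ge Ns^{-\alpha}.
\]

If $\varphi$ is satisfiable, then $A_\lambda=uv^{\mathsf T}$ for some $\lambda\ne0$ and some vectors $u,v$. Every block then satisfies
\[
\sum_j\lambda_jc_j=\sum_i(u^{\mathsf T}x_i)(v^{\mathsf T}y_i).
\]
A model can keep track of this equation by storing its position in the block, the incomplete field element being emitted, two inner products and one running sum. This takes at most $Bq^4\le s$ states. It emits the last $c_j$ with $\lambda_j\ne0$ deterministically, and all other bits fairly. Its gain is $\log q$ per block, which proves~(i).

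Let $\varphi$ be unsatisfiable, and first fix $Q$. Put $f(W)=2^B$ if $W$ is light, and $f(W)=1$ otherwise. By Lemma~\ref{lem:fourier}, the matrix $\E[f(W)M(W)]$ has row sums at most $1+2\eta$. Let $n_0$ be the number of blocks of $w$ that are not light. Independence of the blocks gives
\[
\E\,2^{G_Q(w)-Bn_0}\le(1+2\eta)^\nu\le2^{3\eta\nu}.
\]
By Markov's inequality, $G_Q(w)\le Bn_0+4\eta\nu$ except with probability $2^{-\eta\nu}$. By the Chernoff bound, $n_0\le2\eta\nu$ except with probability $e^{-\eta\nu/3}$. Hence
\begin{equation}\label{eq:fixed}
\Pr\bigl[G_Q(w)>6B\eta\nu\bigr]\le2e^{-\eta\nu/3}.
\end{equation}

To treat all models at once, we quantize the parameters and count, as in the sample bounds of~\cite{AW}. The best initial distribution for a given $w$ may be taken to be a point mass. Round each transition probability up to a multiple of $1/(2SN)$, and renormalize. The normalizing factor at each state is at most $1+1/N$, so the gain decreases by less than two bits. There are at most $S(2SN+1)^{2S^2}$ rounded models. The logarithm of this number is $O(S^2\log(S/\eta))$, whereas $\eta\nu=S^3/\eta^2$. A union bound in~(\ref{eq:fixed}) therefore shows that, with probability at least $2/3$,
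\[
G^*_S(w)\le6B\eta\nu+2\le\nu/S\le g/s^C .
\]
This proves~(ii).
\end{IEEEproof}

\end{document}
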